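\documentclass[10pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{defi}[theo]{Definition}
\theoremstyle{definition}
\newtheorem*{rema}{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\g}{\mathfrak g}
\newcommand{\bb}{\mathfrak b}
\newcommand{\n}{\mathfrak n}
\newcommand{\m}{\mathfrak m}
\newcommand{\uu}{\mathfrak u}
\newcommand{\co}{\mathcal O}

\begin{document}

\title{A direct proof of biduality in homogeneous spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\def\thefootnote{\relax}
\footnotetext{{\it AMS mathematical classification}: 14N05, 14M15, 17B08.}}

\begin{center}{\bf Abstract}\end{center}

Chaput defined dual varieties for subvarieties of partial flag varieties
and proved a biduality theorem by symplectic geometry. We prove this
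theorem, in the same generality, from equivariance and generic smoothness
alone. We also deduce his criterion for a Schubert variety to have a dual
from Borel's fixed point theorem, and compute this dual by one rule for
all the fundamental cases.

\begin{center}{\bf Introduction}\end{center}

A complex projective variety can be recovered from its tangent
hyperplanes: this is the classical biduality theorem $X^{**}=X$.
P.-E.~Chaput \cite{chaput} extended it to other ambient spaces. Suppose
that the cotangent bundles of two flag varieties $G/P$ and $G/Q$ resolve
the closure of the same nilpotent orbit $\co$. They are then related by a
birational map $\mu$, whose structure was determined by Y.~Namikawa
\cite{namikawa} and B.~Fu \cite{fu}. Transporting the conormal bundle of
$X\subset G/P$ by $\mu$ and projecting to $G/Q$ gives the dual variety
$X^Q$. The main theorem of \cite{chaput}, theorem 2.1 there, says that the
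transported bundle is the conormal bundle of $X^Q$. In particular the dual
of $X^Q$ is $X$.

\medskip

The only proof I know in this generality is the original one. It adapts
the argument of Gelfand, Kapranov and Zelevinsky for projective space
(\cite[chapter 1]{gkz}, see also \cite[section 1.2]{tevelev}). One puts
symplectic forms on $T^*G/P$, $T^*G/Q$ and $\co$, and combines three
results: conormal bundles are Lagrangian, the two resolutions are
symplectic, and an irreducible conic Lagrangian subvariety of a cotangent
bundle is conormal to its projection.

None of these forms or results is needed. Since $\co$ is an orbit, each of
its tangent vectors at a point $\xi$ comes from an element $a$ of the Lie
algebra. Project this vector to $G/P$ or to $G/Q$, and evaluate on it the
cotangent form defined by $\xi$. In both cases the result is $\xi(a)$. So
if it is zero on one side, it is zero on the other. This is the proof of
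theorem \ref{bidual}. It is one paragraph long and has no preliminary
lemma; section \ref{definitions} only recalls the definitions.

The ingredients have a history. Using generic smoothness and then comparing
dimensions is the pattern of the Monge--Segre--Wallace proof in projective
space, for which see S.~Kleiman \cite{kleiman}. The same two steps occur
inside the proof of the result on conic Lagrangians quoted above. The
expression $\xi(a)$ is the well-known contact form of a nilpotent orbit;
see A.~Beauville \cite{beauville} and, for a recent use in connection with
the maps $\mu$, M.~Kwon \cite{kwon}. The point of this note is that
evaluating this expression twice replaces all the symplectic geometry.

\medskip

Section \ref{schubert}, which is independent of section \ref{biduality},
treats Schubert varieties. For maximal $P$, Chaput found a criterion for
such a variety to have a dual \cite[theorem 4.1]{chaput}. He proved it by
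a separate combinatorial analysis of each of four cases. I deduce it from
Borel's fixed point theorem, and the same argument computes the dual
variety (theorem \ref{dualschubert}). The four cases are distinguished
only to exhibit one element of $\co$.

The description of conormal vectors used there goes back to R.~Steinberg
\cite{steinberg}. The Borel-stable subspaces attached to a nilpotent orbit
were studied by E.~Sommers \cite{sommers}, and by D.~Panyushev and
O.~Yakimova \cite{py}, who apply Borel's theorem in a Grassmannian of
subspaces. The special element belongs to the centraliser of a regular
nilpotent element, described by B.~Kostant \cite{kostant}. Closely related
commuting pairs appear in the work of V.~Ginzburg \cite{ginzburg}.

\medskip
\noindent{\bf Further question:} can lemma \ref{element} be proved without
going through the list of cases?

\tableofcontents

\section{Dual varieties}
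\label{definitions}

\subsection{Notations}

Let $G$ be a connected semisimple complex algebraic group, with Lie
algebra $\g$. If $z$ is a point of a $G$-variety $Z$ and $a\in\g$, we
write $a\cdot z\in T_zZ$ for the derivative of $\exp(ta)z$ at $t=0$. An
equivariant morphism $\varphi$ satisfies
$d\varphi(a\cdot z)=a\cdot\varphi(z)$. If $Z$ is homogeneous, then
$T_zZ=\g\cdot z$.

For a parabolic subgroup $P$, the equivariant map $t_P:T^*G/P\to\g^*$
sends $f\in T^*_xG/P$ to the linear form $a\mapsto f(a\cdot x)$.

Subvarieties $X\subset G/P$ are closed and irreducible. We denote by
$X^{sm}$ the smooth locus of $X$ and by $N^*X$ the conormal bundle of
$X^{sm}$. It is a vector bundle of rank $\operatorname{codim}X$ over
$X^{sm}$, hence irreducible of dimension $\dim G/P$.

\subsection{Definitions}

The two definitions below are those of \cite[section 1.1]{chaput}.

\begin{defi}
Two parabolic subgroups $P,Q$ allow duality if $t_P$ and $t_Q$ are
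birational onto the closure of one and the same nilpotent orbit
$\co\subset\g^*$. We then set $\mu=t_Q^{-1}\circ t_P$.
\end{defi}

In this case $G/P$ and $G/Q$ have the same dimension $d=\frac12\dim\co$.
The maps $t_P$ and $t_Q$ are isomorphisms over a non-empty open subset of
$\co$, hence over all of $\co$ by equivariance. Each $\xi\in\co$ thus has
unique preimages
\[
\xi_P\in T^*_{p(\xi)}G/P,\qquad \xi_Q=\mu(\xi_P)\in T^*_{q(\xi)}G/Q,
\]
where $p:\co\to G/P$ and $q:\co\to G/Q$ are equivariant morphisms. By
definition of $t_P$ and $t_Q$,
\begin{equation}
\label{twice}
\xi_P\bigl(a\cdot p(\xi)\bigr)=\xi(a)=\xi_Q\bigl(a\cdot q(\xi)\bigr)
\qquad\text{for all }a\in\g .
\end{equation}

For a subvariety $X\subset G/P$, set
\[
\Lambda_X=\{\xi\in\co:\ \xi_P\in N^*X\},
\]
and use the same notation for subvarieties of $G/Q$. Since $\Lambda_X$ is
isomorphic to an open subset of $N^*X$, it is either empty or irreducible
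of dimension $d$.

\begin{defi}
The subvariety $X$ is suitable if $\Lambda_X$ is not empty. Its dual
variety is then $X^Q=\overline{q(\Lambda_X)}\subset G/Q$.
\end{defi}

\section{Biduality}
\label{biduality}

\subsection{The theorem}

We use generic smoothness in the following form \cite[lemma
III.10.5]{hartshorne}: if $\varphi:Z\to Y$ is a dominant morphism of
irreducible complex varieties, then for all $z$ in a dense open subset of
$Z$, the point $\varphi(z)$ is smooth on $Y$ and
$d\varphi:T_zZ\to T_{\varphi(z)}Y$ is onto.

\begin{theo}[Chaput's biduality theorem]
\label{bidual}
Assume that $P,Q$ allow duality and let $X\subset G/P$ be suitable. Then
$X^Q$ is suitable, and $\Lambda_X$ and $\Lambda_{X^Q}$ have the same
closure in $\co$; in other words,
\[
\overline{\mu(N^*X)}=\overline{N^*X^Q}.
\]
If $Q,R$ also allow duality, then $(X^Q)^R=X^R$.
\end{theo}

\begin{proof}
Set $Y=X^Q$, and let $U\subset\Lambda_X$ be the dense open subset given by
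generic smoothness for $q:\Lambda_X\to Y$. Let $\xi\in U$ and
$v\in T_{q(\xi)}Y$. Lift $v$ to $T_\xi\Lambda_X$; since $\co$ is an orbit,
the lift is $a\cdot\xi$ for some $a\in\g$. Its image under $dq$ is
$a\cdot q(\xi)=v$. Its image under $dp$ is $a\cdot p(\xi)$, which is
tangent to $X$ because $p(\Lambda_X)\subset X$. As $\xi_P$ is conormal to
$X$, (\ref{twice}) gives
\[
\xi_Q(v)=\xi(a)=\xi_P\bigl(a\cdot p(\xi)\bigr)=0 .
\]
Thus $U\subset\Lambda_Y$. So $Y$ is suitable, and since $\Lambda_X$ and
$\Lambda_Y$ are irreducible of dimension $d$, the set $U$ is dense in
both. Finally, $X^R$ and $Y^R$ both equal the closure of the image of $U$
in $G/R$.
\end{proof}

\begin{rema}
In \cite{chaput} the conclusion is written $\mu(N^*X)=N^*X^Q$, the
closures being understood. They are already needed for plane curves, where
the tangent line at a flex is a singular point of the dual curve.
\end{rema}

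\subsection{Tangency}

Say that $h\in G/Q$ is tangent to $X$ at $x$ if $(x,h)=(p(\xi),q(\xi))$
for some $\xi$ in the closure of $\Lambda_X$ in $\co$. Since $\Lambda_X$
is closed in $p^{-1}(X^{sm})$, for a smooth point $x$ this means that $h$
is the image of a form in $N_x^*X\cap t_P^{-1}(\co)$, as in \cite{chaput}.

\begin{coro}
If $X\subset G/P$ is suitable, then $(X^Q)^P=X$. A point $h$ is tangent to
$X$ at $x$ exactly when $x$ is tangent to $X^Q$ at $h$.
\end{coro}

\begin{proof}
A non-empty open subset of $N^*X$ dominates $X$, so $X^P=X$; now take
$R=P$ in the theorem. Both tangency conditions say that $(x,h)$ is the
image of a point of $\overline{\Lambda_X}=\overline{\Lambda_{X^Q}}$.
\end{proof}

\section{Examples: Schubert varieties}
\label{schubert}

\subsection{The fundamental cases}

Identify $\g^*$ with $\g$ by the Killing form. Fix a maximal torus and a
Borel subgroup $T\subset B$. Let $W$ be the Weyl group, $\bb$ the Lie
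algebra of $B$ and $\n=\bb^\perp$ its nilradical. Choose non-zero root
vectors $E_i$ for the simple roots $\alpha_i$, and set $N=\sum E_i$. This
is a regular nilpotent element, and $\bb$ is the only Borel subalgebra
containing it \cite[section 5]{kostant}.

Let $P,Q\supset B$ be the maximal parabolic subgroups attached to the
simple roots $\alpha,\beta$ of the following table, taken in either order.
These are the fundamental cases of \cite{chaput}; they allow duality
\cite{namikawa}. The table also gives an integer $k$ and the set $\Gamma$
of all roots of height $k$. Notations are those of \cite{bourbaki}, and
$c_1\cdots c_6$ stands for $\sum c_i\alpha_i$.
\[
\begin{array}{|l|c|c|l|}
\hline
G & \{\alpha,\beta\} & k & \Gamma\\
\hline
SL_n\ \ (2r\le n) & \alpha_r,\ \alpha_{n-r} & n-r &
\epsilon_i-\epsilon_{n-r+i},\ \ 1\le i\le r\\
Spin_{4m+2} & \alpha_{2m},\ \alpha_{2m+1} & 2m+1 &
\epsilon_i+\epsilon_{2m+1-i},\ \ 1\le i\le m\\
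E_6 & \alpha_1,\ \alpha_6 & 8 & 112211,\ 111221\\
E_6 & \alpha_3,\ \alpha_5 & 5 & 101111,\ 111110,\ 011111,\ 011210\\
\hline
\end{array}
\]
Both $\alpha$ and $\beta$ have coefficient $1$ in every root of $\Gamma$.

Let $\uu_P,\uu_Q$ be the nilradicals of the Lie algebras of $P,Q$. The map
$t_P$ identifies the cotangent space at the base point with $\uu_P$. So
the fibre of $p$ over this point is $\co\cap\uu_P$, a dense open subset of
$\uu_P$. The same holds for $q$.

\begin{lemm}
\label{element}
There is an element $e=\sum_{\gamma\in\Gamma}e_\gamma$ of $\co$, with
$0\ne e_\gamma\in\g_\gamma$ for all $\gamma\in\Gamma$, such that
$[N,e]=0$.
\end{lemm}

\begin{proof}
In the classical cases take the matrix power $e=N^k$. It lies in $\g$
(in the orthogonal case because $k$ is odd), commutes with $N$, and is
homogeneous of height $k$. For $SL_n$, it has rank $r$ and root vectors
have rank $1$. For $Spin_{4m+2}$, the Jordan blocks of $N$ have sizes
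$4m+1$ and $1$, so $e$ has rank $2m$, while root vectors have rank $2$. In
both cases, therefore, no $e_\gamma$ vanishes. Moreover $\uu_P$ is the
space of $r\times(n-r)$ matrices, up to transposition, or of skew matrices
of size $2m+1$, and $e$ has maximal rank in it. Such elements form a dense
orbit of a Levi subgroup, so $e\in\co$.

For $E_6$ and $k=8$, the only root of height $9$ is $112221$, and
$\operatorname{ad}N$ maps each of the two lines $\g_\gamma$,
$\gamma\in\Gamma$, onto its root space. A combination with two non-zero
coefficients is thus killed by $\operatorname{ad}N$.

For $E_6$ and $k=5$, the roots of height $6$ are $111111$, $111210$ and
$011211$. Set $D_i=\operatorname{ad}E_i$ and let $0\ne y\in\g_{011110}$.
The vectors $D_1y$, $D_6y$, $D_4y$ span the root spaces of the last three
roots of $\Gamma$, and are killed by $D_2,D_3,D_5$. The operators
$D_1,D_4,D_6$ commute and their squares kill $y$. Hence
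\[
[N,(D_1+D_6-D_4)y]=\bigl((D_1+D_6)^2-D_4^2\bigr)y=2D_1D_6y ,
\]
a non-zero vector of $\g_{111111}$. Since $\operatorname{ad}N$ maps
$\g_{101111}$ onto this line, there is a non-zero $z\in\g_{101111}$ such
that $e=z+(D_1+D_6-D_4)y$ commutes with $N$.

It remains to see that $e\in\co$ in the two exceptional cases. No
difference of two roots of $\Gamma$ is a root, and the only sum which is a
root is $101111+011210$. So $\Gamma$ is a basis of a subsystem of type
$2A_1$, resp.\ $A_2+2A_1$. This is a Levi subsystem, since no larger
simply laced system of the same rank contains it, and $e$ is regular in
the corresponding Levi subalgebra. The orbits of $E_6$ with these
Bala--Carter labels have dimensions $32$ and $50$ \cite[section 8.4]{cm}.
In each case this is $2\dim G/P=\dim\co$. As
$e\in\uu_P\subset\overline\co$, we get $e\in\co$.
\end{proof}

From now on the cases are treated together.

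\begin{lemm}
\label{fixed}
Every $B$-stable linear subspace $Z\subset\g$ which meets $\co$ contains
$e$.
\end{lemm}

\begin{proof}
The set $\{gB\in G/B:\ g^{-1}e\in Z\}$ is closed and non-empty. It is
stable under the group $\exp(\C N)$, which fixes $e$. By Borel's theorem,
a connected solvable group acting on a non-empty projective variety has a
fixed point. The only fixed point of $\exp(\C N)$ in $G/B$ is $B$, so
$e\in Z$.
\end{proof}

\subsection{Suitable Schubert varieties and their duals}

Let $H$ be $P$ or $P\cap Q$, with Weyl group $W_H$, and let $W^H$ be the
set of shortest representatives of $W/W_H$. Since $e\in\uu_P\cap\uu_Q$,
the points $p(e)$ and $q(e)$ are the base points. Hence $(p,q)$ maps $\co$
onto the orbit $G/(P\cap Q)\subset G/P\times G/Q$. Let $\pi:\co\to G/H$
denote $p$ or $(p,q)$, according to the choice of $H$. We write
$u\Gamma>0$ if $u\in W$ sends all roots of $\Gamma$ to positive roots.

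\begin{prop}
\label{cells}
The set $\pi(\co\cap\n)$ is the union of the cells $BuH/H$ with $u\in W^H$
and $u\Gamma>0$.
\end{prop}

\begin{proof}
If $H=P$, set $S=\{\alpha\}$ and $\m=\uu_P$. Otherwise set
$S=\{\alpha,\beta\}$ and $\m=\uu_P\cap\uu_Q$. The set $\pi(\co\cap\n)$ is
$B$-stable, and the fibre of $\pi$ over $uH$ is $\co\cap u\m$. So we must
show, for $u\in W^H$, that $\co$ meets $u^{-1}\n\cap\m$ if and only if
$u\Gamma>0$. If $u\Gamma>0$, this space contains $e$.

Conversely, assume that it meets $\co$. Let $\m'$ be the sum of the root
spaces $\g_\gamma\subset\m$ such that some root of $S$ has coefficient at
least $2$ in $\gamma$. Both $\m$ and $\m'$ are ideals of $\bb$. Consider
the $T$-stable space
\[
Z=(u^{-1}\n\cap\m)+\m'.
\]
If $\alpha_i\in S$, then $[E_i,\m]\subset\m'$. If $\alpha_i\notin S$, then
$u\alpha_i>0$, so $E_i$ lies in the subalgebra $u^{-1}\n$. In both cases
$[E_i,Z]\subset Z$. Thus $Z$ is $B$-stable, and contains $e$ by lemma
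\ref{fixed}. It then contains each $e_\gamma$. As no root of $\Gamma$
occurs in $\m'$, we get $u\Gamma>0$.
\end{proof}

For $w\in W^P$, let $C_w\subset G/P$ be the closure of the cell $BwP/P$.

\begin{theo}
\label{dualschubert}
The Schubert variety $C_w$ is suitable if and only if $w\Gamma>0$. In this
case the set
\[
\{u\in wW_P\cap W^{P\cap Q}:\ u\Gamma>0\}
\]
has a unique longest element $u_0$, and $C_w^Q$ is the closure of
$Bu_0Q/Q$.
\end{theo}

\begin{proof}
At a point $x$ of the open cell, $T_xC_w=\bb\cdot x$. By (\ref{twice}), an
element $\xi\in p^{-1}(x)$ lies in $\Lambda_{C_w}$ if and only if it
vanishes on $\bb$, that is, $\xi\in\n$. So
\[
\Lambda=\co\cap\n\cap p^{-1}(BwP/P)
\]
is the part of $\Lambda_{C_w}$ above the open cell. It is dense in
$\Lambda_{C_w}$, because $N^*C_w$ is irreducible. Proposition \ref{cells}
for $H=P$ now gives the first assertion.

By the same proposition for $H=P\cap Q$, the image $(p,q)(\Lambda)$ is the
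union of the cells indexed by the set in the statement. This image is
irreducible, so one of the cells is dense in it and has larger dimension
than the others. Its index is $u_0$. Projecting to $G/Q$ gives the second
assertion.
\end{proof}

The criterion of \cite[theorem 4.1]{chaput} is stated with a quiver $Q_w$.
By \cite[section 4.2]{chaput}, its vertices correspond to the roots
$\gamma$ in which $\alpha$ has coefficient $1$ and such that $w\gamma<0$.
The height of a vertex is the height of the root, and our $k$ is denoted
$h_0$ there. We recover the criterion in this form.

\begin{coro}
$C_w$ is suitable if and only if $Q_w$ has no vertex of height at least
$k$.
\end{coro}

\begin{proof}
By the theorem, $C_w$ is suitable if and only if there is no vertex of
height exactly $k$. Let $\gamma\ne\alpha$ be a vertex. Some simple root
$\alpha_i\ne\alpha$ satisfies $(\gamma,\alpha_i)>0$: otherwise
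$(\gamma,\gamma)\le(\gamma,\alpha)$, which is impossible for distinct
roots of the same length. Then $\gamma-\alpha_i$ is a root, and it is a
vertex since $w\alpha_i>0$. So a vertex of height greater than $k$ leads
to one of height $k$.
\end{proof}

\subsection{Case of Grassmannians}

Let $G=SL_n$ and $\alpha=\alpha_r$ with $2r<n$. An element $w\in W^P$ is
given by the increasing list $l_i=w(i)$, $1\le i\le r$. An element
$u\in wW_P\cap W^{P\cap Q}$ is given by a second increasing list
$y_i=u(n-r+i)$, disjoint from the first. The condition $u\Gamma>0$ reads
$l_i<y_i$ for all $i$, and the length of $u$ grows when the $y_i$
decrease. So for $u_0$, each $y_i$ is the least integer outside
$\{l_1,\dots,l_r\}$ which exceeds $l_i$ and $y_{i-1}$ (with $y_0=0$). The
dual variety is the closure of the $B$-orbit of the subspace
$\{x_{y_1}=\dots=x_{y_r}=0\}$ of $\C^n$. This is the rule of
\cite[section 4.4]{chaput}.

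\begin{thebibliography}{99}

\bibitem{beauville} A.~Beauville, \emph{Fano contact manifolds and
nilpotent orbits}, Comment. Math. Helv. 73 (1998).

\bibitem{bourbaki} N.~Bourbaki, \emph{Groupes et alg\`ebres de Lie,
chapitres 4, 5 et 6}, Hermann, 1968.

\bibitem{chaput} P.-E.~Chaput, \emph{Dual varieties of subvarieties of
homogeneous spaces}, arXiv:math/0702829.

\bibitem{cm} D.~Collingwood, W.~McGovern, \emph{Nilpotent orbits in
semisimple Lie algebras}, Van Nostrand Reinhold, 1993.

\bibitem{fu} B.~Fu, \emph{Extremal contractions, stratified Mukai flops
and Springer maps}, arXiv:math/0605431.

\bibitem{gkz} I.~Gelfand, M.~Kapranov, A.~Zelevinsky,
\emph{Discriminants, resultants, and multidimensional determinants},
Birkh\"auser, 1994.

\bibitem{ginzburg} V.~Ginzburg, \emph{Principal nilpotent pairs in a
semisimple Lie algebra, I}, arXiv:math/9903059.

\bibitem{hartshorne} R.~Hartshorne, \emph{Algebraic geometry}, Springer,
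1977.

\bibitem{kleiman} S.~Kleiman, \emph{Tangency and duality}, Proceedings of
the 1984 Vancouver conference in algebraic geometry, CMS Conf. Proc. 6
(1986).

\bibitem{kostant} B.~Kostant, \emph{The principal three-dimensional
subgroup and the Betti numbers of a complex simple Lie group}, Amer. J.
Math. 81 (1959), 973--1032.

\bibitem{kwon} M.~Kwon, \emph{Legendrian families of lines on nilpotent
orbit closures}, arXiv:2609.05003.

\bibitem{namikawa} Y.~Namikawa, \emph{Birational geometry of symplectic
resolutions of nilpotent orbits}, I and II, arXiv:math/0404072 and
math/0408274.

\bibitem{py} D.~Panyushev, O.~Yakimova, \emph{Nilpotent subspaces and
nilpotent orbits}, arXiv:1601.03264.

\bibitem{sommers} E.~Sommers, \emph{Equivalence classes of ideals in the
nilradical of a Borel subalgebra}, Nagoya Math. J. 183 (2006).

\bibitem{steinberg} R.~Steinberg, \emph{On the desingularization of the
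unipotent variety}, Invent. Math. 36 (1976).

\bibitem{tevelev} E.~Tevelev, \emph{Projectively dual varieties},
arXiv:math/0112028.

\end{thebibliography}

\end{document}
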